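\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\lessapprox}
\numberwithin{equation}{section}

\begin{document}
\title[Jump-diffusions with arbitrary L\'evy measures]{Absolutely continuous laws of jump-diffusions with arbitrary L\'evy measures in finite and infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
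We prove a H\"ormander theorem on the absolute continuity of finite dimensional projections of stochastic evolution equations driven by Brownian motions and independent L\'evy processes. The L\'evy measures and the strongly continuous semigroup are arbitrary, and the Brownian part may be absent. Every driver with infinitely many jumps contributes Lie brackets, even if its own law is singular. For analytic equations in finite dimension and a class of drivers containing all symmetric ones and all of finite variation, the bracket condition is necessary and sufficient for a density to exist for every choice of infinite L\'evy measures with small enough jumps. The result is applied to a pure jump interest rate model.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a separable Hilbert space, let $\bl:H\to\R^M$ be bounded and linear, and let $X$ solve
\begin{equation}\label{eq}
dX_t=(AX_t+\alpha(X_t))\,dt+\sum_{i=1}^dV_i(X_t)\,dB^i_t+\sum_{j=1}^m\delta_j(X_{t^-})\,dL^j_t,\qquad X_0=x.
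\end{equation}
We ask when $\bl X_t$ has a Lebesgue density. Forster, L\"utkebohmert and Teichmann \cite[Theorem 4]{FLT}, building on \cite{BT}, treat the case where the $L^j$ are independent compound Poisson processes, $A$ generates a group, the linkage operators $y\mapsto y+z\delta_j(y)$ are invertible, and the diffusion part alone satisfies H\"ormander's condition at $x$. They expect extensions to infinitely many jumps and to semigroups.

For Brownian noise, parabolic equations have since been treated in \cite{BM,GH}. In finite dimension, Cass \cite{Cass} obtained smooth densities from a uniformly hypoelliptic diffusion part in the presence of certain jumps of finite variation. Densities created by the jump sizes are studied in \cite{Pic,SZ,HPZ}, among others, under smoothness or power lower bounds on the L\'evy measure. If that measure is merely infinite, one has to use the jump times. This idea is due to Kulik \cite{K1,K2} and to Nourdin and Simon \cite{NS}, whose results are the closest to ours. They are finite dimensional and cover additive noise, scalar canonical equations that reduce to it, and multiplicative noise under a first moment condition on the small jumps (see the discussion in \cite{K1}). The question of the right criterion in a more general framework is raised in \cite[Section 3]{NS}.

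We allow arbitrary L\'evy measures and semigroups. Suppose for the moment that each $L^j$ is symmetric, or of finite variation without drift, and let $V_0$ be the Stratonovich drift. Consider the Lie algebra generated by $V_0,\dots,V_d$ and by the fields $(D\delta_j)^k\delta_j$, $k\ge0$, of those $L^j$ that jump infinitely often. Let $\mathcal D(y)$ be the value at $y$ of the ideal generated by
\[
V_1,\dots,V_d\qquad\text{and}\qquad[V_0,(D\delta_j)^k\delta_j].
\]
Our results then read as follows.
\begin{itemize}
\item On the event $\bl\,\mathcal D(X_t)=\R^M$ the law of $\bl X_t$ is absolutely continuous. Neither the semigroup nor the linkage operators need be invertible.
\item The brackets may also be taken at an earlier time, in particular at $x$, and transported by the first variation process.
\item For analytic coefficients in finite dimension, no weaker condition at $x$ gives a density for all infinite L\'evy measures.
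\end{itemize}
Asymmetric drivers of infinite variation may have no canonical drift. They are covered as well, by asking for the condition for each possible direction of the drift. We do not claim necessity in that case. Smoothness of the density cannot be expected for arbitrary L\'evy measures, even for scalar additive noise \cite{K1}.

The obstacle to using jump times is that moving one jump through a non-commuting noise of infinite variation is not a differentiable operation. We use instead that the generator commutes with its semigroup. The main estimate says that, on solutions of the backward equation of frequency at most $\lambda$, the generator acts as a \emph{vector field}, up to a relative error $\lambda^{-\varepsilon}$. Its proof combines energy estimates in the spirit of Kohn's proof of H\"ormander's theorem \cite{Kohn} with Dirichlet's approximation theorem.

Section 2 fixes the setting. Section 3 produces Lie brackets from the first variation process, without inverting it. Section 4 contains the main estimate, and Section 5 the theorem on absolute continuity. Section 6 gives an application to interest rates, and Section 7 proves necessity. A commutator estimate is deferred to the Appendix.

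\section{Setting and Assumptions}

Let $A$ generate a strongly continuous semigroup $S$ on $H$. Put $H_k=\dom(A^k)$, with the graph norm, and $H_\infty=\bigcap_kH_k$. The following is in force throughout.

\begin{assumption}\label{ass}
We have $x\in H_\infty$. For every $k\ge0$ the fields $\alpha,V_i,\delta_j$ are smooth maps $H_k\to H_k$ whose derivatives of each order $n\ge1$ are bounded.
\end{assumption}

The Brownian motions $B^1,\dots,B^d$ ($d\ge0$) and the real L\'evy processes $L^1,\dots,L^m$ are independent, and the filtration satisfies the usual conditions. Gaussian parts of the $L^j$ are counted among the $B^i$. Let $\nu_j$ be the L\'evy measure of $L^j$ and $\check\nu_j$ its reflection. For $r>0$, the process $L^j_t$ is the sum of its jumps of modulus larger than $r$, of its compensated remaining jumps, and of a drift $m_j(r)t$. By dominated convergence,
\begin{equation}\label{small}
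r\,m_j(r)\to0,\qquad r^2\nu_j(|z|>r)\to0\qquad(r\to0).
\end{equation}

\begin{definition}
The index $j$ is \emph{active} if $\nu_j(\R)=\infty$. It is \emph{of Orey type} if $\int_{|z|\le r}z^2\nu_j(dz)\ge r^{2-\gamma}$ for some $\gamma>0$ and all small $r$. It is \emph{balanced} if $\int_{|z|\le1}|z|\,|\nu_j-\check\nu_j|(dz)<\infty$.
\end{definition}

Symmetric measures and processes of finite variation are balanced. For balanced $j$ the limit of $m_j(r)$ as $r\to0$ exists. Moving a multiple of $\delta_j$ into $\alpha$, we normalise this limit to be $0$. In particular, inactive drivers are compound Poisson processes.

A vector field on $H_\infty$ is \emph{tame} if, for all $k,n$, it extends to a $C^n$ map from some $H_{k'}$ to $H_k$ whose derivatives of order at most $n$ grow polynomially. Tame functions with values in a Hilbert space are defined likewise. Tame fields form a Lie algebra under $[U,W]=DW\cdot U-DU\cdot W$. It contains
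\[
V_0(y)=Ay+\alpha(y)-\frac12\sum_{i=1}^dDV_i(y)V_i(y),\qquad\delta_{j,k}(y)=(D\delta_j(y))^k\delta_j(y).
\]
The linkage operators are denoted by $\phi^j_z=\mathrm{id}+z\delta_j$.

\begin{definition}
Let $\mathfrak g$ be the Lie algebra with \emph{generators} $V_0,\dots,V_d$ and $\delta_{j,k}$ ($j$ active, $k\ge0$). Let $\mathcal R$ consist of $V_1,\dots,V_d$ and the $\delta_j$ with $j$ of Orey type. For a real vector $\beta=(\beta_0,(\beta_j,\beta_j')_{j\text{ active}})$ put
\[
U_\beta=\beta_0V_0+\sum_j(\beta_j\delta_j+\beta_j'\delta_{j,1}).
\]
Let $\Sigma$ be the set of unit vectors $\beta$ with $\beta_j'=0$ for all $j$ and $\beta_j=0$ for balanced $j$. For $\beta\in\Sigma$ let $\mathfrak i_\beta$ be the ideal of $\mathfrak g$ generated by $\mathcal R$ and $[U_\beta,\mathfrak g]$, and let $\mathcal D_\beta(y)=\{W(y):W\in\mathfrak i_\beta\}$.
\end{definition}

By the Jacobi identity, $\mathfrak i_\beta$ is spanned by the fields
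\begin{equation}\label{span}
\ad_{G_1}\cdots\ad_{G_n}W\quad(W\in\mathcal R,\ n\ge0),\qquad\ad_{G_1}\cdots\ad_{G_n}U_\beta\quad(n\ge1),
\end{equation}
where the $G_i$ are generators.

\begin{remark}\label{ideals}
Every $\mathcal D_\beta$ contains the H\"ormander distribution of the diffusion part used in \cite{FLT}. If all indices are balanced there is just one ideal, generated by $\mathcal R$ and the $[V_0,\delta_{j,k}]$. If $m=1$ and $L^1$ is active, balanced or not, then every $\mathfrak i_\beta$ contains $[V_0,\delta_1]$, as one sees by bracketing $U_\beta$ with $\delta_1$ and with $V_0$.
\end{remark}

\section{First Variation Processes}

In this section and the next the jumps of the $L^j$ are bounded, and $t>0$ is fixed. For $p\ge2$ and $r\le t$, Kunita's inequality bounds the $p$-th moment of $\int_0^rS_{r-s}K_s\,dL^j_s$ in $H_k$ by $C\int_0^rE|K_s|_{H_k}^p\,ds$, and the same holds for $B^i$. Picard iteration therefore gives mild solutions in every $H_k$, with all moments, for any semigroup. For data in $H_\infty$ they are strong solutions, hence c\`adl\`ag semimartingales, in every $H_k$. Derivatives with respect to the initial value solve linear equations with bounded coefficients, forced by products of lower derivatives. By Gronwall's lemma they exist to all orders and are bounded in every $L^p$.

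For $\mathcal F_s$-measurable $h$, let $J_{s,r}h$, $r\ge s$, solve the linearisation of \eqref{eq} along $X$ with value $h$ at time $s$. We use only that it is linear in $h$ and that
\begin{equation}\label{J}
E\big(|J_{s,r}h|_{H_k}^p\,\big|\,\mathcal F_s\big)\le C|h|_{H_k}^p,\qquad J_{r,t}J_{s,r}h=J_{s,t}h,
\end{equation}
also when the starting and intermediate times are stopping times. For a tame field $W$ put $Z_W(s)=\bl J_{s,t}W(X_s)$. Then
\begin{equation}\label{incr}
Z_W(r)-Z_W(s)=\bl J_{r,t}\big(W(X_r)-J_{s,r}W(X_s)\big),
\end{equation}
so $Z_W$ is continuous in $L^2$. We take a jointly measurable version.

Let $\xi$ be any random vector in $\R^M$. In the next proposition $W$ may be a finite linear combination of tame fields with arbitrary random coefficients; $Z_W$ and brackets are then formed term by term. Let $\mathcal N$ be the space of those $W$ for which $\langle\xi,Z_W(s)\rangle=0$ a.s.\ for every $s\in[0,t]$. Let $\mathcal C\supset\mathcal N$ be the space of those for which $\langle\xi,Z_W(s)-Z_W(t)\rangle=0$ a.s.\ for every $s$. The proposition plays the role of the rough path Norris lemma in \cite{GH}.

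\begin{proposition}\label{brackets}
For every generator $G$ of $\mathfrak g$ we have $[G,\mathcal C]\subset\mathcal N$.
\end{proposition}

\begin{proof}
By continuity it suffices to work at a fixed time $s<t$.

\emph{Jump fields.} Fix an active $j$ and write $\phi_z=\phi_z^j$. Let $P_NW$ be the coefficient of $z^N$ in the Taylor series of $\phi_z^*W=(D\phi_z)^{-1}W\circ\phi_z$. Since $\partial_z\phi_z^*W=[(D\phi_z)^{-1}\delta_j,\phi_z^*W]$, we have $P_0W=W$ and
\begin{equation}\label{rec}
N\,P_NW=\sum_{k=0}^{N-1}(-1)^k[\delta_{j,k},P_{N-1-k}W].
\end{equation}
Choose sets $E_n\subset[-1/n,1/n]$, each bounded away from $0$, with $\nu_j(E_n)\to\infty$. Let $\theta$ be the first time after $s$ at which $L^j$ has a jump in $E_n$, let $z$ be its size, and put $y=X_{\theta^-}$. Condition on all jumps of $L^j$ in $E_n$. Between their times, which are now deterministic, we have an equation of the same type as \eqref{eq}. So on $\{\theta<t\}$, by \eqref{incr}, $Z_W$ has right and left limits in probability at $\theta$, namely
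\[
\bl J_{\theta,t}W(\phi_zy)\qquad\text{and}\qquad\bl J_{\theta,t}D\phi_z(y)W(y).
\]
Approaching $\theta$ through rational times, we see that their scalar products with $\xi$ agree if $W\in\mathcal C$, and vanish if $W\in\mathcal N$.

Let $W\in\mathcal C$ and $N\ge1$, and suppose that $P_1W,\dots,P_{N-1}W\in\mathcal N$. Insert
\[
W(\phi_zy)=D\phi_z(y)\sum_{k=0}^Nz^kP_kW(y)+O(z^{N+1})
\]
and divide by $z^N$. This gives $\langle\xi,\bl J_{\theta,t}(P_NW(y)+O(z))\rangle=0$, where, term by term, the remainder is $\mathcal F_\theta$-measurable. As $n\to\infty$ we have $\theta\to s$ in probability and $z\to0$. Right continuity of paths and \eqref{J} yield $\langle\xi,Z_{P_NW}(s)\rangle=0$. Thus $P_N\mathcal C\subset\mathcal N$ for all $N\ge1$. Induction on $k$ in \eqref{rec} gives $[\delta_{j,k},\mathcal C]\subset\mathcal N$.

\emph{Diffusion fields and drift.} Let $Y^a$ run through the increments since time $s$ of the $B^i$ and of the active $L^j$. Let $\sigma_a$ be the corresponding fields, and put $Y^{ab}=\int_s^\cdot Y^a_-\,dY^b$ and $\sigma_0=A+\alpha$. By \eqref{small}, with probability tending to $1$ as $h\to0$, the interval $(s,s+h]$ contains no inactive jump and no jump of modulus above $\sqrt h$. After these jumps are removed, Kunita's inequality and \eqref{small} show that integration over this interval against $dY^a$ gains a factor $\sqrt h$ in every $L^p$, and integration against $d[Y^a]$ gains a factor $h$. By It\^o's formula, $\varrho_r=W(X_r)-J_{s,r}W(X_s)$ satisfies
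\begin{align*}
d\varrho={}&(D\sigma_0\,\varrho+[\sigma_0,W])\,dr+\sum_a(D\sigma_a\,\varrho_-+[\sigma_a,W])\,dY^a\\
&+\frac12\sum_aD^2W(\sigma_a,\sigma_a)\,d[Y^a],
\end{align*}
up to terms cubic in the jumps. Hence, with all fields evaluated at $X_s$ and an error $O(h^{3/2})$,
\begin{align*}
\varrho_{s+h}\approx{}&h[\sigma_0,W]+\sum_aY^a[\sigma_a,W]+\frac12\sum_a[Y^a]D^2W(\sigma_a,\sigma_a)\\
&+\sum_{a,b}Y^{ab}\big(D\sigma_b[\sigma_a,W]+D[\sigma_b,W]\sigma_a\big).
\end{align*}
For any tame $W'$ we have $J_{s,s+h}W'=W'+\sum_bY^bD\sigma_bW'+O(h)$. Moreover $Y^aY^b=Y^{ab}+Y^{ba}+1_{a=b}[Y^a]$. Substituting these and using \eqref{J} and \eqref{incr}, we obtain
\begin{align}\label{taylor}
Z_W(s+h)-Z_W(s)={}&hZ_{[\sigma_0,W]}+\sum_aY^aZ_{[\sigma_a,W]}+\sum_{a,b}Y^{ab}Z_{[\sigma_a,[\sigma_b,W]]}\\
&+\frac12\sum_a[Y^a]\big(Z_{[\sigma_a,[\sigma_a,W]]}-Z_{[D\sigma_a\sigma_a,W]}\big)+o(h)\notag
\end{align}
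in probability, with every $Z$ on the right taken at time $s$.

Let $W\in\mathcal C$ and multiply \eqref{taylor} by $\xi$. By the first part, the variables $\zeta_i=\langle\xi,Z_{[V_i,W]}(s)\rangle$ satisfy $h^{-1/2}\sum_i(B^i_{s+h}-B^i_s)\zeta_i\to0$ in probability. Use this for $h,2h,\dots,dh$. The matrix $h^{-1/2}(B^i_{s+kh}-B^i_s)_{i,k\le d}$ is a.s.\ invertible and its law does not depend on $h$, so $\zeta=0$. Thus $[V_i,\mathcal C]\subset\mathcal N$. What now remains of \eqref{taylor} is $h\langle\xi,Z_{[V_0,W]}(s)\rangle=o(h)$, whence $[V_0,W]\in\mathcal N$.
\end{proof}

\section{Decomposition Theorem for the Generator}

We enlarge the state space, as is customary in Malliavin calculus \cite{Nor}. Fix tame fields $W_1,\dots,W_n$ and smooth functions $h_1,\dots,h_n$ supported in a compact interval $I\subset(0,t)$. Let $\vartheta_s=s$. Let $\Xi^k$ solve the linearised equation with the additional drift $h_k(\vartheta_s)W_k(X_s)$ and $\Xi^k_0=0$. By the stochastic Fubini theorem,
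\[
\mathbf G:=(\bl\,\Xi^k_t)_{k\le n}=\Big(\int_0^th_k(s)Z_{W_k}(s)\,ds\Big)_{k\le n}.
\]
The process $\mathbf X=(X,\vartheta,\Xi)$ solves an autonomous equation with tame coefficients. We write its Stratonovich drift and noise fields as $\mathbf V_0,\mathbf V_i,\bd_j$, and put $\bd_{j,1}=D\bd_j\,\bd_j$. Their first components are $V_0,V_i,\delta_j,\delta_{j,1}$. With $\tau^j_zv=v\circ(\mathrm{id}+z\bd_j)$, the generator is $\cA=\mathbf V_0+\frac12\sum_i\mathbf V_i^2+\sum_j\mathcal L_j$, where for any $r>0$
\[
\mathcal L_j=m_j(r)\bd_j+\int\big(\tau^j_z-1-1_{|z|\le r}\,z\bd_j\big)\,\nu_j(dz).
\]
The added equations are linear in $\Xi$ with bounded coefficients and tame forcing. Hence the estimates at the start of Section 3 apply with polynomial dependence on the initial value, and the transition semigroup $\mathbf P$ preserves tame functions. By It\^o's formula it commutes with $\cA$ on them.

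Fix a smooth compactly supported function $\chi$ on $\R^{nM}$ with values in a separable Hilbert space $\mathcal S$. For $\lambda\ge1$ let $\varphi$ be the convolution of a Borel function $\R^M\to[-1,1]$ with the Gaussian law $N(0,\lambda^{-2}\,\mathrm{id})$. Put
\[
\Psi(y,\vartheta,\Xi)=\varphi(\bl y)\,\chi(\bl\Xi^1,\dots,\bl\Xi^n),\qquad u_s=\mathbf P_{t-s}\Psi.
\]
Constants in $\lesssim$ and $O(\cdot)$ are independent of $\lambda$, $\varphi$ and $s$. In pointwise bounds they may grow polynomially in a graph norm of the state, which is harmless under expectations.

We have $(\partial_s+\cA)u=0$ and $D^ku=O(\lambda^k)$. A factor $\lambda$ appears only when $\varphi$ is differentiated. So for a tame field $\mathbf W$ with first component $W(y)$,
\begin{equation}\label{grad}
E(\mathbf Wu_s)(\mathbf X_s)=E\big[\chi(\mathbf G)\langle\nabla\varphi(\bl X_t),Z_W(s)\rangle\big]+O(1).
\end{equation}
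Moreover,
\begin{equation}\label{cons}
E(\cA u_s)(\mathbf X_s)=E(\cA\Psi)(\mathbf X_t)\quad\text{does not depend on }s.
\end{equation}
For functions $v$ of time and state define
\[
\|v\|^2=E\int_0^t|v_s(\mathbf X_s)|^2ds,\qquad\cE(v)=\sum_{i=1}^d\|\mathbf V_iv\|^2+\sum_j\int\|(\tau^j_z-1)v\|^2\nu_j(dz).
\]
A subscript $I$ restricts the time integral to $I$. Since $u_s(\mathbf X_s)$ is a bounded martingale,
\begin{equation}\label{energy}
\cE(u)\lesssim1.
\end{equation}

\begin{theorem}\label{decomp}
There is $\varepsilon>0$ with the following properties for all large $\lambda$ and all $\varphi$. First, $\|\mathbf Wu\|\lesssim\lambda^{1-\varepsilon}$ for $W\in\mathcal R$. Second, there are real numbers $b_j,c_j$ ($j$ active), depending on $\lambda$ and $\varphi$, such that
\[
\Big\|\cA u-\Big(\mathbf V_0+\sum_j(b_j\bd_j+c_j\bd_{j,1})\Big)u\Big\|_I\lesssim\lambda^{1-\varepsilon}(1+|b|).
\]
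As $\lambda\to\infty$, uniformly in $\varphi$, we have $c_j/(1+|b_j|)\to0$, and $b_j\to0$ for balanced $j$.
\end{theorem}

For the proof let $\varepsilon$ be small and set
\[
r_0=\lambda^{-1-\varepsilon},\qquad r_1=\lambda^{-1+3\varepsilon},\qquad\rho=\lambda^{-1+8\varepsilon}.
\]
We write $F\la F'$ if $F\lesssim\lambda^{C\varepsilon}F'$ with a numerical constant $C$ that does not depend on $\varepsilon$. Let $\mathcal T$ be the class of finite linear combinations of operators
\begin{equation}\label{T}
T\psi=\lambda^{-k}\big(D^k\psi\circ(\mathrm{id}+\rho w_0)\big)[w_1,\dots,w_k],\qquad k\ge0.
\end{equation}
The coefficients and the tame fields $w_i$ may depend on $\lambda$ and on further parameters, provided their bounds do not. Clearly $Tu=O(1)$. The next lemma is proved in the Appendix.

\begin{lemma}\label{comm}
For $T\in\mathcal T$ we have $\cE(Tu)\la1$, uniformly in the parameters. If $v$ is an average of the functions $Tu$ over parameters, then $\cE_I(v)\la\|v\|$.
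\end{lemma}

\begin{proof}[Proof of Theorem \ref{decomp}]
By \eqref{energy}, $\|\mathbf V_iu\|\lesssim1$. Lemma \ref{comm} with $v=\lambda^{-1}\mathbf V_iu$ gives $\|\mathbf V_i^2u\|_I\la\lambda^{1/2}$. For inactive $j$ we have $\|\mathcal L_ju\|\lesssim1$. It remains to treat one active $j$, which we drop from the notation. Write $\bd'=\bd_{j,1}$, and let $|\cdot|_\nu$ be the norm of $L^2([-r_1,r_1],\nu)$. In Steps 1--3, $0<|z|\le r_1$.

\emph{Step 1: first differences.} For real $|y|\le3\rho$ put
\[
\Phi_y=\mathrm{id}+y\bd+\tfrac12y^2\bd',\qquad f(y)=u\circ\Phi_y,\qquad\tilde f(y)=\lambda^{-1}(Du\circ\Phi_y)\bd',
\]
and $\Delta_zf(y)=f(y+z)-f(y)$. All the functions $\lambda^{-k}f^{(k)}(y)$ and $\lambda^{-k}\tilde f^{(k)}(y)$ are of the form $Tu$. We have
\[
\tau_z\Phi_y-\Phi_{y+z}=-\tfrac12z^2\bd'+y(\tau_z\bd-\bd-z\bd')+\tfrac12y^2(\tau_z\bd'-\bd').
\]
The last two terms are $O(|z|\rho^2)$, and their $y$-derivatives are $O(|z|\rho)$. By Taylor's formula,
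\begin{equation}\label{shift}
\tau_zf(y)=f(y+z)-\tfrac12\lambda z^2\tilde f(y+z)+\eta_z(y),\qquad\|\eta_z(0)\|\la z^2,\quad\|\eta_z'(y)\|\la|z|.
\end{equation}
In particular $\|\tau_zf(y)-f(y+z)\|\la|z|$, and the same bound holds for $\tilde f$. Put
\[
e_1(z)=\sup_{|y|\le2\rho}\big(\|\Delta_zf(y)\|+\|\Delta_z\tilde f(y)\|+\lambda^{-2}\|(\tau_z-1)f''(y)\|\big).
\]
Replace $\Delta_z$ by $\tau_z-1$, and bound each supremum by the value at $0$ plus the integral of the norm of the $y$-derivative. Since $\lambda\rho\la1$, Lemma \ref{comm} gives $|e_1|_\nu\la1$.

Fix an integer $N\ge1+2/\varepsilon$. Lagrange interpolation gives constants $\gamma_0,\dots,\gamma_N$ with $\sum\gamma_k=0$ and $\sum k\gamma_k=1$ such that
\begin{equation}\label{fd}
\Big\|\zeta f'(0)-\sum_{k=0}^N\gamma_kf(k\zeta)\Big\|\lesssim(\lambda|\zeta|)^{N+1}\le\zeta^2\qquad(|\zeta|\le r_0).
\end{equation}
As $f'(0)=\bd u$, it follows that $|z|\,\|\bd u\|\lesssim e_1(z)+z^2$ for $|z|\le r_0$. For an index of Orey type, integration gives $\|\bd u\|\la\lambda^{1-\gamma/2}$. This proves the first assertion for small $\varepsilon$.

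\emph{Step 2: second differences.} Call $z$ \emph{good} if $e_1(z)\le\lambda^{2/3}|z|$, and \emph{bad} otherwise. Then
\begin{equation}\label{bad}
\int_{\rm bad}z^2\,\nu(dz)\la\lambda^{-4/3}.
\end{equation}
For good $a$ and $|y|\le\rho$, the function
\[
v_{y,a}=\frac{\Delta_af(y)}{\lambda a}=\int_0^1\lambda^{-1}f'(y+\theta a)\,d\theta
\]
has norm at most $\lambda^{-1/3}$. By Lemma \ref{comm}, $\cE_I(v_{y,a})\la\lambda^{-1/3}$. The map $(y,a)\mapsto(\tau_z-1)v_{y,a}$ is Lipschitz with constant $2\lambda e_1(z)$. The set of these pairs $(y,a)$ contains a $\lambda^{-13/12}$-net of cardinality $\la\lambda^{1/6}$. Summing the energies over the net, we find that
\[
e(z):=\lambda^{-1/3}|z|+\sup_{y,a}\|(\tau_z-1)v_{y,a}\|_I\qquad\text{satisfies}\qquad|e|_\nu\la\lambda^{-1/12}.
\]
Apply $\Delta_a$ to \eqref{shift} and use $\|\Delta_a\tilde f\|\le\lambda^{2/3}|a|$. This gives
\begin{equation}\label{second}
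\|\Delta_a\Delta_zf(y)\|_I\la\lambda|a|\,e(z)\qquad(a\text{ good},\ |y|\le\rho).
\end{equation}

\emph{Step 3: reduction to a single jump size.} Put
\[
\kappa=\int_{|z|\le r_1}z^2\nu(dz),\qquad R(z)=\big(\tau_z-1-z\bd+\tfrac12z^2\bd'\big)u,
\]
so that $\|R(z)\|\lesssim\min(\lambda|z|,\lambda^2z^2)$. We construct $\mu\in\R$ and $0<|a|\le r_1$ with
\begin{equation}\label{single}
\Big\|\int_{|z|\le r_1}R(z)\,\nu(dz)-\frac\mu aR(a)\Big\|_I\la\lambda^{11/12}.
\end{equation}
If $\kappa\le\lambda^{-7/6}$, take $\mu=0$ and $a=r_1$. Otherwise apply \eqref{bad} and Chebyshev's inequality to the probability measure $\kappa^{-1}z^2\nu(dz)$ on $[-r_1,r_1]$. For large $\lambda$ this yields a good $a$ with
\begin{equation}\label{a}
e(a)\le2|a|\kappa^{-1/2}|e|_\nu,\qquad\|(\tau_a-1)u\|\le2|a|\kappa^{-1/2}\cE(u)^{1/2}.
\end{equation}
For $r_0<z\le r_1$, Dirichlet's theorem gives integers $1\le q\le\lceil\lambda^{4\varepsilon}\rceil$ and $p$ with $|qz-pa|\le r_0$; choose them measurably. For $0<z\le r_0$ take $q=1$ and $p=0$. Extend $q$ as an even and $p$ as an odd function of $z$. With $\zeta=qz-pa$ we always have
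\[
|\zeta|\le\min(r_0,|z|),\qquad|pa|\le2q|z|.
\]

Let $z$ be good and $k\le N$. Walk from $0$ to $k\zeta$ by $kq$ steps $z$ and $k|p|$ steps $\pm a$. The length of the walk is at most $3Nq|z|$, which is less than $\rho$ for large $\lambda$. By \eqref{second}, at every point $y$ of the walk,
\[
\|\Delta_{z'}f(y)-\Delta_{z'}f(0)\|_I\la\lambda q|z|\,e(z')\qquad(z'\in\{z,a\}).
\]
Adding up the steps gives
\[
\big\|f(k\zeta)-f(0)-k\big(q\Delta_zf(0)-p\Delta_af(0)\big)\big\|_I\la\lambda q|z|\big(q\,e(z)+|p|\,e(a)\big).
\]
Insert this in \eqref{fd} and divide by $q\la1$. For $R_0(z)=\Delta_zf(0)-zf'(0)$ the result is
\[
\big\|R_0(z)-\tfrac pqR_0(a)\big\|_I\la\lambda|z|\,e(z)+\lambda z^2e(a)/|a|+z^2.
\]
By \eqref{shift}, $R(z)-R_0(z)=\eta_z(0)-\frac12\lambda z^2\Delta_z\tilde f(0)$, which has norm $\la\lambda^{2/3}z^2$ for good $z$. Also $|p/q|\,a^2\la z^2$, because $p\ne0$ forces $|z|>r_0$. Using \eqref{a} and the Cauchy--Schwarz inequality we conclude that
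\[
\int_{\rm good}\big\|R(z)-\tfrac pqR(a)\big\|_I\,\nu(dz)\la\lambda|e|_\nu+\lambda^{2/3}\la\lambda^{11/12}.
\]
For bad $z$ the integrand is $\lesssim\lambda^2z^2+\lambda|z|1_{|z|>r_0}\la\lambda^2z^2$, so by \eqref{bad} they contribute $\la\lambda^{2/3}$. This proves \eqref{single} with $\mu=\int_{r_0<|z|\le r_1}(pa/q)\,\nu(dz)$. The integrand here is odd and bounded by $2|z|$, so
\begin{equation}\label{mu}
|\mu|\le2\kappa/r_0,\qquad|\mu|\le\int_{|z|\le r_1}|z|\,|\nu-\check\nu|(dz).
\end{equation}

\emph{Step 4: conclusion.} Put $b=m(r_1)-\mu$ and $c=\frac12(\mu a-\kappa)$. Up to the error in \eqref{single},
\[
\mathcal Lu-b\,\bd u-c\,\bd'u=\int_{|z|>r_1}(\tau_z-1)u\,\nu(dz)+\frac\mu a(\tau_a-1)u.
\]
By \eqref{energy}, the first term has norm $\lesssim\nu(|z|>r_1)^{1/2}\lesssim\lambda^{1-3\varepsilon}$. By \eqref{small}, $|\mu|\lesssim|b|+1/r_1$. If $\mu\ne0$, then by \eqref{a} and \eqref{mu} the second term has norm
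\[
\lesssim|\mu|\kappa^{-1/2}\le(2|\mu|/r_0)^{1/2}\lesssim|b|^{1/2}\lambda^{(1+\varepsilon)/2}+\lambda^{1-\varepsilon}.
\]
For small $\varepsilon$ all errors are thus $\lesssim\lambda^{1-\varepsilon}(1+|b|)$. Finally, $|c|\le r_1|b|+r_1|m(r_1)|+\kappa=o(1+|b|)$. In the balanced case $m(r_1)\to0$ by normalisation, and $\mu\to0$ by \eqref{mu}.
\end{proof}

\section{Absolutely continuous laws in finite and infinite dimensions}

We now drop the bound on the jumps. The processes $X$ and $J$, and hence $Z_W$, are defined by concatenation at the large jumps.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, with an arbitrary strongly continuous semigroup and arbitrary L\'evy measures. Let $t>0$, $s\in[0,t]$ and
\[
\Omega_s=\big\{\,\{\bl J_{s,t}W(X_s):W\in\mathfrak i_\beta\}=\R^M\text{ for every }\beta\in\Sigma\,\big\}.
\]
Then $P(\Omega_s\cap\{\bl X_t\in\mathsf N\})=0$ for every Lebesgue null Borel set $\mathsf N\subset\R^M$.
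\end{theorem}

The event $\Omega_s$ is read through the countable list \eqref{span}, whose members are independent of $\beta$ or linear in it. It is measurable by compactness of $\Sigma$.

\begin{proof}
The probability of a jump of modulus above $R$ before time $t$ tends to $0$ as $R\to\infty$, and removing such jumps does not change the ideals. We may therefore assume that the jumps are bounded.

\emph{A covariance matrix.} Choose $g_k\in C_c^\infty(0,t)$, $k\ge1$, dense in the Sobolev space $H^1_0(0,t)$. Let $G_a(\beta)$ run through the vectors
\[
\int_0^tg_k(r)Z_W(r)\,dr\quad(W\in\mathcal R),\qquad\int_0^tg_k'(r)Z_{U_\beta}(r)\,dr,\qquad k\le n,
\]
and put $\Gamma_n(\beta)=\sum_aG_a(\beta)G_a(\beta)^\top$. We claim that a.s.\ on $\Omega_s$ there is an $n$ such that $\Gamma_n(\beta)$ is invertible for all $\beta\in\Sigma$.

On the event $\Omega'$ that there is no such $n$, the decreasing compact sets $\{(\beta,\xi):\beta\in\Sigma,\ |\xi|=1,\ \Gamma_n(\beta)\xi=0\}$ have a common point. Select one measurably; off $\Omega'$ put $\xi=0$ and fix any $\beta$. The $g_k$ are dense in $L^2(0,t)$, and the $g_k'$ are dense among the functions of mean zero. By the $L^2$-continuity of the processes $Z_W$, we get $\mathcal R\subset\mathcal N$ and $U_\beta\in\mathcal C$. By Proposition \ref{brackets}, all fields \eqref{span} belong to $\mathcal N$. Hence $P(\Omega'\cap\Omega_s)=0$, as claimed.

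\emph{Approximate integration by parts.} Fix $n$. Choose the enlarged system of Section 4 so that $\mathbf G$ comprises all $\int g_kZ_W$ and $\int g_k'Z_W$ with $k\le n$ and $W$ among $V_0,\dots,V_d,\delta_j,\delta_{j,1}$. Then $G_a$ and $\Gamma_n$ are polynomials in $(\mathbf G,\beta)$. Let $O$ be the open set of values of $\mathbf G$ for which $\Gamma_n$ is invertible on all of $\Sigma$. By the claim, it suffices to prove that for $0\le\chi_0\in C_c^\infty(O)$ the measure
\[
\pi=E\big[\chi_0(\mathbf G)\,1_{\{\bl X_t\in\,\cdot\,\}}\big]
\]
is absolutely continuous.

Take a smooth compactly supported function $\chi_1(\beta)$, equal to $1$ near $\Sigma$, such that $\Gamma_n$ is invertible on $\operatorname{supp}\chi_0\times\operatorname{supp}\chi_1$. Define $\chi_a=\chi_0\chi_1\Gamma_n^{-1}G_a$, so that
\begin{equation}\label{unity}
\sum_a\chi_aG_a^\top=\chi_0\chi_1\,\mathrm{id}.
\end{equation}
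Regard $\chi=(\chi_a)_a$ as a function of $\mathbf G$ with values in a Sobolev space $\mathcal S$ of vector valued functions of $\beta$, of order so high that point evaluations are uniformly bounded. In this way $u$ is defined before $\beta$ is chosen.

Given $\lambda$ and $\varphi$, let $b,c$ be as in Theorem \ref{decomp}. Let $\beta$ have the entries $\beta_0=(1+|b|^2)^{-1/2}$, $\beta_j=\beta_0b_j$ and $\beta_j'=\beta_0c_j$. This vector is deterministic, and its distance to $\Sigma$ tends to $0$ uniformly in $\varphi$. So $\chi_1(\beta)=1$ for large $\lambda$. Moreover $\|\mathbf U_\beta u-\beta_0\cA u\|_I\lesssim\lambda^{1-\varepsilon}$. Since $\int g_k'=0$, \eqref{cons} implies
\[
\Big|\int_0^tg_k'(r)\,E(\mathbf U_\beta u_r)(\mathbf X_r)\,dr\Big|\lesssim\lambda^{1-\varepsilon}.
\]
The same bound holds with $g_k$ and $W\in\mathcal R$ in place of $g_k'$ and $U_\beta$, by the first part of Theorem \ref{decomp}. By \eqref{grad}, for each $a$,
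\[
\big|E\big[\chi(\mathbf G)\langle\nabla\varphi(\bl X_t),G_a(\beta)\rangle\big]\big|_{\mathcal S}\lesssim\lambda^{1-\varepsilon}.
\]
Take the component $a$, evaluate it at $\beta$ and sum over $a$. By \eqref{unity}, $|\int\nabla\varphi\,d\pi|\lesssim\lambda^{1-\varepsilon}$.

\emph{The density.} As in \cite{FP,DR}, a fractional gain is enough. Let $p_h$ be the density of $\pi*N(0,h\,\mathrm{id})$. Taking the supremum over $\varphi$ gives $\|\nabla p_h\|_{L^1}\lesssim h^{-(1-\varepsilon)/2}$ for small $h$. By the heat equation,
\[
\|\partial_hp_h\|_{L^1}\lesssim h^{-1/2}\|\nabla p_{h/2}\|_{L^1}\lesssim h^{-1+\varepsilon/2}.
\]
Thus $p_h$ converges in $L^1$ as $h\to0$, and its limit is a density of $\pi$.
\end{proof}

\begin{corollary}\label{cor}
The vector $\bl X_t$ has a density for every $t>0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\bl\,\mathcal D_\beta(y)=\R^M$ for all $y\in H_\infty$ and $\beta\in\Sigma$.
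\item[(b)] The map $\bl$ is onto and $\mathcal D_\beta(x)$ is dense in $H$ for all $\beta\in\Sigma$. In addition, $S$ is a group, $D\phi^j_z(y)$ is invertible on $H$ for all $j$, $y$ and $z\in\operatorname{supp}\nu_j$, and the operators $DV_i(y)$ ($i\ge1$) and $D\delta_j(y)$ ($j$ active) have bounded Hilbert--Schmidt norms on $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is the case $s=t$. For (b) take $s=0$; it suffices to show that $J_{0,t}$ is a.s.\ given by a bounded invertible operator. Let $Q_r$ be the solution operator of the pathwise equation
\[
dh=(A+D\alpha(X))h\,dr+\sum_{j\text{ inactive}}D\delta_j(X_-)h_-\,dL^j.
\]
It is invertible, and $Q$ and $Q^{-1}$ are pathwise locally bounded. With $Y^a,\sigma_a$ as in Section 3, $K=\sum_a\int Q_-^{-1}D\sigma_a(X_-)Q_-\,dY^a$ is a semimartingale in the Hilbert--Schmidt class, and $\mathrm{id}+\Delta K$ is invertible. Variation of constants gives $J_{0,r}=Q_r\Theta_r$, where $d\Theta=dK\,\Theta_-$, $\Theta_0=\mathrm{id}$, and $\Theta-\mathrm{id}$ is Hilbert--Schmidt. By It\^o's product rule, the solution of
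\[
d\Theta'=\Theta'_-\,d\Big(-K+[K,K]^c+\sum(\mathrm{id}+\Delta K)^{-1}(\Delta K)^2\Big),\qquad\Theta_0'=\mathrm{id},
\]
is a left inverse of $\Theta$. By the Fredholm alternative, $\Theta_t$ is invertible.
\end{proof}

\begin{remark}
Under the H\"ormander condition of \cite{FLT} at $x$, the event $\Omega_0$ contains, up to a null set, the event that $\bl J_{0,t}$ maps a fixed orthonormal basis to a spanning set. So Theorem \ref{main} extends to all L\'evy measures the deduction of \cite[Theorem 4]{FLT} from the invertibility of $J_{0,t}$ stated in \cite[Theorem 2]{FLT}.

We do not rely on that statement, because for a general group $J_{0,t}$ need not be a bounded operator. On pairs of complex $\ell^2$-sequences let $A(a,b)=(2\pi ina_n,4\pi inb_n)_n$ and $V_1(a,b)=(0,a)$, with all other fields zero. The second component of $J_{0,1}(a,0)$ is $(a_n\int_0^1e^{-2\pi ins}dB^1_s)_n$, and these multipliers are a.s.\ unbounded. This is why (b) has a Hilbert--Schmidt hypothesis. It is automatic in finite dimension and holds in the interest rate example of \cite{FLT}. We do not know whether it can be dropped from (b).
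\end{remark}

\begin{example}
Let $dX=\alpha(X)\,dt+\delta(X_-)\,dL$ on $\R$, where $L$ is any L\'evy process without Gaussian part and with infinite L\'evy measure. By Remark \ref{ideals} and Theorem \ref{main}, the law of $X_t$ is absolutely continuous on the set $\{\alpha'\delta\ne\alpha\delta'\}$.
\end{example}

\section{An application to Interest Rate Theory}

Let $H$ be the Sobolev space $H^1(0,\infty)$ and $A=d/dx$, which generates the non-invertible shift semigroup. Let $d=0$, $m=1$, and let $L$ be any active driver with bounded jumps. Put $\psi(z)=\log Ee^{zL_1}$. We take a volatility of Vasi\v cek shape with the no-arbitrage drift (see \cite[Section 6]{FLT}),
\[
\delta(r)(x)=\sigma(r(0))e^{-ax},\qquad\alpha(r)(x)=-\delta(r)(x)\,\psi'\Big(-\int_0^x\delta(r)(y)\,dy\Big).
\]
Here $a>0$, the function $\sigma$ is bounded together with all its derivatives, and $\sigma\sigma'$ has no zeros. Assumption \ref{ass} holds for initial curves in $H_\infty$. For $0<x_1<\dots<x_M$ consider the spreads $l_i(r)=e^{ax_i}r(x_i)-r(0)$. For constant $\sigma$ they would evolve deterministically.

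\begin{proposition}
For all $M$ and $t>0$, the vector $(l_1(r_t),\dots,l_M(r_t))$ has a density.
\end{proposition}

\begin{proof}
The map $\bl=(l_i)$ annihilates the curve $e^{-ax}$, hence also $A\delta$ and the range of $D\delta$. Put $E_i=(1-e^{-ax_i})/a$ and $F_i(v)=-v(\psi'(-vE_i)-\psi'(0))$. Then, for $n\ge1$,
\[
\bl\,\ad_\delta^nV_0(r)=(\sigma\partial_y)^n(F\circ\sigma)\big|_{y=r(0)}.
\]
These fields lie in every $\mathfrak i_\beta$ by Remark \ref{ideals}. If $\xi$ is orthogonal to all the displayed vectors at some $r$, then the entire function $\langle\xi,F\rangle$ is constant. For odd $n$ we have $\psi^{(n+1)}(0)=\int z^{n+1}\nu(dz)>0$, and therefore $\sum_i\xi_iE_i^n=0$. The $E_i$ are distinct and positive, so $\xi=0$. Corollary \ref{cor}(a) applies.
\end{proof}

\section{Necessity of the bracket condition in finite dimension}

Let $H=\R^M$ and fix $z_*>0$ with $z_*\sup_{j,y}\|D\delta_j(y)\|\le\frac12$. Form $\mathfrak g$ with all $j$ active, and let $\mathfrak i$ be the ideal generated by $V_1,\dots,V_d$ and all $[V_0,\delta_{j,k}]$. Write $\mathcal D(y)$ for its value at $y$.

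\begin{theorem}
Suppose that $\alpha,V_i,\delta_j$ are also real analytic. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal D(x)=\R^M$.
\item[(ii)] $X_t$ has a density for all $t>0$ and all active, balanced, normalised drivers with jumps bounded by $z_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{cor}(b) shows that (i) implies (ii). Suppose that (i) fails. By Nagano's theorem \cite{Nag}, a Lie algebra of analytic vector fields has an integral manifold through every point. So there are an open neighbourhood $O$ of $x$ and a closed submanifold $\mathcal M\ni x$ of $O$, of dimension less than $M$, with tangent spaces $\mathcal D(y)$.

Call a field $W$ \emph{tangent} if $W(y)\in\mathcal D(y)$ for all $y\in\R^M$. For $W\in\mathfrak i$ or $W=V_0$, the map $z\mapsto((\phi_z^j)^*W-W)(y)$ is analytic on $[-z_*,z_*]$. By \eqref{rec} its Taylor coefficients lie in $\mathcal D(y)$, and hence so do its values. The same argument applies to the flow $e^{sV_0}$. Consequently, for any composition $\Phi$ of these diffeomorphisms, $\Phi^*$ preserves tangent fields and $\Phi^*V_0-V_0$ is tangent.

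Let $L^j=\sum_{k\ge1}a_kN^{j,k}$, with independent Poisson processes $N^{j,k}$ of rate $1$ and numbers $a_k>0$, $\sum a_k\le z_*$, to be chosen. Let $X^n$ be the solution driven by the terms with $k\le n$. Let $\Phi_s$ be $e^{sV_0}$ followed by the linkage operators of the jumps of $X^n$ up to time $s$, in their order. Then $\eta_s=\Phi_s^{-1}(X^n_s)$ is continuous and
\[
d\eta=(\Phi_s^*V_0-V_0)(\eta)\,ds+\sum_i(\Phi_s^*V_i)(\eta)\circ dB^i.
\]
These fields are tangent, so $\eta$ stays in $\mathcal M$ until it leaves $O$. For $t\le1$ we have $E\sup_{s\le t}|X^n_s-x|^2+\sum_jEL^j_t\le Ct$, with $C$ independent of $n$ and $(a_k)$. We can thus fix $t>0$, independently of $n$ and $(a_k)$, such that $\eta$ stays in $O$ up to time $t$ with probability at least $3/4$. The map $\Phi_t$ takes only countably many values. Hence there is a compact null set $K_n$ with $P(X^n_t\in K_n)\ge2/3$.

Choose $\epsilon_n>0$ so that the $\epsilon_n$-neighbourhood $O_n$ of $K_n$ has volume at most $2^{-n}$. Both $K_n$ and $\epsilon_n$ depend only on $a_1,\dots,a_n$. By Gronwall's lemma, $\|X_t-X^n_t\|_{L^2}\le C\sum_{k>n}a_k$. So the $a_k$ can be chosen inductively so small that $P(X_t\in O_n)\ge1/2$ for all $n$. Then $X_t$ lies in the null set $\limsup_nO_n$ with probability at least $1/2$, and (ii) fails.
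\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{comm}]
Put $\Lambda=\lambda\rho=\lambda^{8\varepsilon}$ and $\mathcal P=\partial_s+\cA$, so that $\mathcal PTu=[\cA,T]u$. It suffices to consider one operator \eqref{T}; write $\Phi=\mathrm{id}+\rho w_0$.

Let $U$ be a tame field. The only term of order $k+1$ in $[U,T]\psi$ is
\[
\lambda^{-k}(D^{k+1}\psi\circ\Phi)[D\Phi\,U-U\circ\Phi,\,w_1,\dots,w_k],
\]
and $\rho^{-1}(D\Phi\,U-U\circ\Phi)$ is tame with uniform bounds. Hence $[U,T]=\Lambda T_U$, where $T_U\in\mathcal T$ has the same $\Phi$. It follows that
\[
[U^2,T]u=2U[U,T]u-[U,[U,T]]u=2\Lambda\,UT_Uu+O(\Lambda^2).
\]

For a jump field $\bd$ put $C_z=\tau_zT-T\tau_z-z\tau_z[\bd,T]$. We claim that $C_zu=O(\Lambda^2z^2)$ for bounded $z$. Fix a state $\mathbf x$ and write $\phi_z=\mathrm{id}+z\bd$. The value $C_z\psi(\mathbf x)$ is a sum of terms $\lambda^{-i}D^i\psi$, evaluated at $\mathbf p_z=\Phi(\phi_z\mathbf x)$ or at $\phi_z(\Phi\mathbf x)=\mathbf p_z+\mathbf q_z$. Their coefficients are $O(\Lambda)$, together with their $z$-derivatives. The vector
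\[
\mathbf q_z=z\big(\bd(\Phi\mathbf x)-\bd(\mathbf x)\big)-\rho\big(w_0(\phi_z\mathbf x)-w_0(\mathbf x)\big)
\]
is $O(\rho)$, together with its $z$-derivatives. Fix $z_0$, let $\psi_z=u(\cdot+\mathbf p_{z_0}-\mathbf p_z)$, and put $F(z)=C_z\psi_z(\mathbf x)$. In $F(z)$ the derivatives of $u$ are evaluated only at $\mathbf p_{z_0}$ and $\mathbf p_{z_0}+\mathbf q_z$, so $F''=O(\Lambda^2)$. Since $C_0=0$ and $\partial_zC_z|_{z=0}=0$, we have $F(0)=F'(0)=0$. Therefore $C_{z_0}u(\mathbf x)=F(z_0)=O(\Lambda^2z_0^2)$, as claimed.

The claim says that $[\tau_z-1-z\bd,T]u=\Lambda z(\tau_z-1)T_{\bd}u+O(\Lambda^2z^2)$. As the jumps are bounded, $\int z^2\nu_j(dz)<\infty$, and $\mathcal L_j$ differs from $\int(\tau^j_z-1-z\bd_j)\nu_j(dz)$ by a constant multiple of $\bd_j$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{PT}
\|\mathcal PTu\|\lesssim\Lambda^2+\Lambda\sum_U\cE(T_Uu)^{1/2},
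\end{equation}
where $U$ runs through $\mathbf V_1,\dots,\mathbf V_d,\bd_1,\dots,\bd_m$. It\^o's formula for $|Tu|^2$ and the bound $Tu=O(1)$ give
\[
\cE(Tu)\lesssim1+\|\mathcal PTu\|.
\]
So if $\cE(Tu)\lesssim\Lambda^2\lambda^\theta$ for every $T\in\mathcal T$, then $\cE(Tu)\lesssim\Lambda^2\lambda^{\theta/2}$ for every $T\in\mathcal T$. The hypothesis is trivially true for $\theta=2$. After finitely many steps we reach $\cE(Tu)\lesssim\Lambda^4$, and then $\|\mathcal PTu\|\lesssim\Lambda^3$ by \eqref{PT}. All constants are uniform in the parameters.

For an average $v$ we thus have $\|v\|\lesssim1$ and $\|\mathcal Pv\|\lesssim\Lambda^3$. Apply It\^o's formula to $\omega(s)|v_s(\mathbf X_s)|^2$, where $0\le\omega\in C_c^\infty(0,t)$ equals $1$ on $I$. This gives
\[
\cE_I(v)\lesssim\|v\|^2+\|v\|\,\|\mathcal Pv\|\lesssim\Lambda^3\|v\|.\qedhere
\]
\end{proof}

\end{document}
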